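\documentclass[aps,12pt,notitlepage,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\spins}{(\bm\sigma_1\bm\sigma_2)}

\begin{document}

\title{Complete One-Loop and Logarithmic Two-Loop Weak Contributions to the Muonium Hyperfine Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complete correction of order $\alpha G_F$ to the ground-state hyperfine splitting of muonium is obtained in closed form, for an arbitrary ratio of the lepton masses. The logarithmically enhanced terms of order $\alpha^2G_F$ are also calculated and turn out to be larger. Recently reported corrections of several hertz are shown to come from a nonrelativistic potential used outside its range of validity. The total weak contribution is $-65.01(2)$~Hz.
\end{abstract}

\maketitle

\section{Introduction}

Muonium contains no hadrons, so its hyperfine structure (HFS) can be both measured and calculated very accurately. The experimental \cite{liu} and theoretical \cite{eides19} values of the ground-state interval are
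\begin{equation}
\Delta E^{hfs}_{exp}=4\,463\,302\,765(53)~\text{Hz},\qquad
\Delta E^{hfs}_{th}=4\,463\,302\,872(515)~\text{Hz}.
\end{equation}
A new measurement is being made by the MuSEUM collaboration \cite{kanda}. Its target accuracy, as quoted in \cite{mms}, is 1~ppb, or 4.5~Hz.

The exchange of a $Z$ boson shifts the interval by $-65$~Hz \cite{beg,eides96}. Corrections to this shift were put at the level of one percent in \cite{sgk,cek}. Asaka et al.\ \cite{asaka} calculated one-loop amplitudes without photons and found $-0.16$~Hz. Martynenko, Martynenko and Seredina \cite{mms} considered a different set of amplitudes and obtained the total
\begin{equation}\label{old}
\Delta E^{hfs}=-70.1217~\text{Hz}.
\end{equation}
Neither calculation contains all one-loop amplitudes, and they differ by more than the planned experimental error.

We calculate the full one-loop correction and the logarithmic terms of the next order, and we explain the discrepancy. From the theory of neutrino scattering and parity violation \cite{ms80,ms83,cm} we take the normalization of the neutral current and the $\gamma Z$ mixing. The heavy-boson boxes and the axial vertex factor are known in that setting too \cite{es}, and the vector part of the $Z\gamma$ kernel is known from hadronic vacuum polarization \cite{sty,cek}. We rederive these three pieces to fix their signs in the HFS. To our knowledge, the complete result \eqref{d1}, with its axial $Z\gamma$ term \eqref{dA}, and the second-order results \eqref{d2}, \eqref{db} are new.

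\section{Contribution of Z Boson Exchange with One-Loop Corrections}

Let $m_1$, $m_2$ be the electron and muon masses and $\mu$ the reduced mass. We use the 't~Hooft--Feynman gauge, the $\overline{\rm MS}$ parameter $s^2=1-c^2=\sin^2\theta_W(M_Z)$, and the notation
\begin{gather}
v=1-4s^2,\quad a=\frac{\alpha}{\pi},\quad g_Z=\frac{g}{4c},\quad
G=\frac{g_Z^2}{M_Z^2}=\frac{G_F}{2\sqrt2},\quad
\kappa=\frac{g^2}{16\pi^2}=\frac{GM_W^2}{\pi^2},\nonumber\\
L=\ln\frac{M_Z^2}{m_2^2}=13.521,\quad \ell=\ln\frac{m_2}{m_1}=5.332,\quad
E_F=\frac{8\mu^3\alpha^4}{3m_1m_2}.
\end{gather}
Numerical values refer to $G_F=1.1663788\times10^{-5}~\text{GeV}^{-2}$, $s^2=0.2313$, $M_Z=91.188$~GeV, $M_W=80.37$~GeV, $M_H=125.2$~GeV and the pole mass $m_t=172.6(7)$~GeV. Then $\kappa=2.699\times10^{-3}$.

The parity-conserving part of the low-energy interaction is
\begin{equation}\label{lag}
{\cal L}=-G\left[C_V(\bar\psi_e\gamma^\nu\psi_e)(\bar\psi_\mu\gamma_\nu\psi_\mu)
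+C_A(\bar\psi_e\gamma^\nu\gamma_5\psi_e)(\bar\psi_\mu\gamma_\nu\gamma_5\psi_\mu)\right],
\end{equation}
with $C_V=v^2$ and $C_A=1$ at tree level. For particles at rest only the second term depends on spin. It gives the potential $-G\spins\delta({\bf r})$ and the known splitting
\begin{equation}\label{EW}
E_W=-4G|\psi(0)|^2=-\frac{\sqrt2G_F\mu^3\alpha^3}{\pi}=-64.8827~\text{Hz}.
\end{equation}
Each correction will be written as $\Delta E^{hfs}_i=E_W\delta_i$.

In nonrelativistic QED \cite{cl} the coefficient of $\spins\delta({\bf r})$ is the on-shell amplitude at zero velocity, minus the Coulomb iterations already contained in the wave function. Derivative operators and Breit corrections to the wave function start at relative order $\alpha^2$. The correction of relative order $\alpha$ is therefore fixed by the one-loop threshold amplitude. We neglect relative terms of order $m_2^2/M_W^2$, and with them the couplings of scalar bosons to leptons. Three classes of diagrams remain.

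The first class is photon exchange with weak vertex or propagator corrections, including $\gamma Z$ mixing. At least one lepton here has a bare electromagnetic vertex, so its spin enters through $\bm\sigma\times{\bf q}$, where ${\bf q}$ is the momentum transfer. A spin--spin term survives at ${\bf q}\to0$ only together with the photon pole, and then it is the product of the two magnetic moments. As usual, all effects of the weak anomalous moments are assigned to the QED expression, which contains the measured moments. The first class thus adds nothing.

The second class is $Z$ exchange with propagator and vertex corrections. At zero momentum the weak vertex correction is proportional to the isospin current. Together with the self-energies and the corrections to muon decay, it multiplies $C_A$ by the universal factor of Marciano and Sirlin (\cite{ms80}; Eq.~(12) of \cite{cm}):
\begin{equation}\label{rho}
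\rho=1+\kappa\left\{\frac{3m_t^2}{4M_W^2}+\frac{3\ln c^2}{4s^2}-\frac74
+\frac{3\xi}{4}\left[\frac{\ln(c^2/\xi)}{c^2-\xi}+\frac{\ln\xi}{c^2(1-\xi)}\right]\right\},
\quad \xi=\frac{M_H^2}{M_Z^2}.
\end{equation}
This gives $\rho-1=1.821\times10^{-3}$ and $\Delta E^{hfs}_\rho=-0.1181$~Hz.

The photon correction to the vertex $\Gamma=\gamma^\nu$ or $\gamma^\nu\gamma_5$ is not included in \eqref{rho}. Let $z$ be the Feynman parameter of the photon. The terms quadratic in the shifted loop momentum are the same for both vertices. The rest is $\frac a2\int_0^1N\,dz/(1-z)$, where on the mass shell
\begin{equation}
\gamma^\lambda(z\hat p+m)\Gamma(z\hat p+m)\gamma_\lambda=-2m^2N\Gamma,\qquad
N_V=1-4z+z^2,\quad N_A=-1-z^2.
\end{equation}
The wave-function renormalization subtracts the vector vertex. Since $N_A-N_V=-2(1-z)^2$, each axial current acquires the factor $1-a/2$, as in \cite{ms83}. Hence
\begin{equation}\label{vert}
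\delta_{vert}=-a,\qquad \Delta E^{hfs}_{vert}=0.1507~\text{Hz}.
\end{equation}

The third class consists of the $Z\gamma$, $ZZ$ and $WW$ boxes.

\section{Contribution of the $Z\gamma$ Exchange Amplitudes}

In this section $\mu^+$ is treated as a particle, so that $Q_1=-1$, $Q_2=1$, and the $Z$ vertex is $g_Z\Gamma_i^\nu$ with $\Gamma_i^\nu=\gamma^\nu(Q_iv+\gamma_5)$. Put $p_i=m_in$, $n=(1,{\bf 0})$ and $\bar uu=1$. We keep the boson mass $M$ arbitrary. The four direct and crossed diagrams give the potential
\begin{gather}
U=4\pi i\alpha Q_1Q_2g_Z^2\int\frac{d^4k}{(2\pi)^4}
\frac{T_1^{\lambda\nu}(k)T_{2\,\lambda\nu}(-k)}{k^2(k^2-M^2)},\\
T_i^{\lambda\nu}(k)=\bar u\left[\Gamma_i^\nu\frac{\hat p_i+\hat k+m_i}{k^2+2m_ik_0}\gamma^\lambda
+\gamma^\lambda\frac{\hat p_i-\hat k+m_i}{k^2-2m_ik_0}\Gamma_i^\nu\right]u.
\end{gather}
We use the Dirac equation, $\bar u\gamma^\nu u=n^\nu$ and $\bar u\gamma^\nu\gamma_5u=S^\nu=(0,\bm\sigma)$. The spin-dependent part of $T_i$ becomes
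\begin{gather}
T_i^{\lambda\nu}=\frac{2Q_ivk^2E_i^{\lambda\nu}+4m_iR_i^{\lambda\nu}}{k^4-4m_i^2k_0^2},\qquad
E^{\lambda\nu}=i\epsilon^{\nu\beta\lambda\sigma}k_\beta S_\sigma,\nonumber\\
R^{\lambda\nu}=k^2n^\lambda S^\nu-k_0\left[k^\lambda S^\nu+k^\nu S^\lambda-g^{\lambda\nu}(kS)\right].
\end{gather}
Both tensors vanish on contraction with $k_\lambda$, as gauge invariance requires. After averaging over the direction of ${\bf k}$ the mixed products vanish, and
\begin{equation}
E_1(k)\!\cdot\! E_2(-k)=\tfrac23(2k^2+k_0^2)\spins,\quad
R_1(k)\!\cdot\! R_2(-k)=-\left[k^4+\tfrac23k_0^2(k^2-k_0^2)\right]\spins.
\end{equation}
We pass to Euclidean space by $k^2=-t$, $k_0=i\sqrt t\,x$, $d^4k=2\pi i\,t\,dt\sqrt{1-x^2}\,dx$, and divide by the tree potential $-g_Z^2\spins/M^2$. With $d_i=t+4m_i^2x^2$, the vector and axial parts are
\begin{align}
\delta_V&=-\frac{4\alpha}{3\pi^2}\int_{-1}^1dx\sqrt{1-x^2}\,(2+x^2)
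\int_0^\infty\frac{t\,dt}{d_1d_2}\,\frac{v^2M^2}{t+M^2},\label{IV}\\
\delta_A&=\frac{8\alpha m_1m_2}{\pi^2}\int_{-1}^1dx\sqrt{1-x^2}
\left[1+\tfrac23x^2(1-x^2)\right]\int_0^\infty\frac{dt}{d_1d_2}\,\frac{M^2}{t+M^2}.\label{IA}
\end{align}

For $M=M_Z\gg m_2$ the inner integral in \eqref{IV} equals $v^2[\tilde L-\ln4x^2]$, where
\begin{equation}
\tilde L=L-\frac{2m_1^2\,\ell}{m_2^2-m_1^2}.
\end{equation}
The weight $\sqrt{1-x^2}(2+x^2)$ has the integral $9\pi/8$, and its integral with $\ln4x^2$ is $-15\pi/16$. Therefore
\begin{equation}\label{dV}
\delta_V=-\frac32av^2\left(\tilde L+\frac56\right),\qquad \Delta E^{hfs}_V=0.0182~\text{Hz}.
\end{equation}

In \eqref{IA} we write $M^2/(t+M^2)=1-t/(t+M^2)$. The second term gives an integral of the type \eqref{IV}, of negligible order $\alpha m_1m_2L/M^2$. In the first term we use
\begin{equation}\label{ang}
\int_{-1}^1\frac{\sqrt{1-x^2}\,dx}{d_1d_2}
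=\frac{\pi}{2(m_1+m_2)t^{3/2}}+\frac{\pi\,[r_2(t)-r_1(t)]}{4(m_2^2-m_1^2)},\qquad
r_i=\frac{\sqrt{t+4m_i^2}-2m_i}{t^{3/2}}.
\end{equation}
The first term of \eqref{ang} contributes to $\delta_A$ the quantity
\begin{equation}
\frac{4\alpha\mu}{\pi}\int\frac{dt}{t^{3/2}}
=2\int\frac{d^3k}{(2\pi)^3}\,\frac{2\mu}{{\bf k}^2}\,\frac{4\pi\alpha}{{\bf k}^2}.
\end{equation}
This is exactly the Coulomb iteration of the contact potential, which must be subtracted. For the second term we note that $\int_0^\Lambda r_i\,dt\to\ln(\Lambda/m_i^2)-2$, so $\int_0^\infty(r_2-r_1)dt=-2\ell$. For the part of \eqref{IA} with $\frac23x^2(1-x^2)$ we use $\int_0^\infty dt/(d_1d_2)=\ell/[2x^2(m_2^2-m_1^2)]$. The subtracted double integral is then $(-\frac\pi2+\frac\pi8)\ell/(m_2^2-m_1^2)$, and
\begin{equation}\label{dA}
\delta_A=-3a\,\frac{m_1m_2}{m_2^2-m_1^2}\ln\frac{m_2}{m_1},\qquad
\Delta E^{hfs}_A=0.0117~\text{Hz}.
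\end{equation}

We can now explain the value \eqref{old}. Equation \eqref{IV} holds for any $M\gg\mu\alpha$. Write the corresponding splitting as $E_FK(M)\,g_Z^2v^2/(4\pi\alpha)$. Equations \eqref{ang} and \eqref{dV} give, for $m_1\ll m_2$,
\begin{equation}\label{K}
K(M)=\frac{8\alpha\mu}{M}\quad(M\ll m_1),\qquad
K(M)=\frac{9\alpha}{\pi}\frac{m_1m_2}{M^2}\left(\ln\frac{M^2}{m_2^2}+\frac56\right)\quad(M\gg m_2).
\end{equation}
The second form agrees in sign and magnitude with the vacuum-polarization kernel, Eqs.~(16) and (22) of \cite{cek}. That a heavy vector boson first affects the HFS at one loop was also observed in \cite{fp}.

The first form in \eqref{K} is the nonrelativistic result. Half of it comes from the change of $|\psi(0)|^2$ in the Yukawa potential. The other half is the average of the magnetic potential,
\begin{equation}\label{NR}
\left\langle\delta({\bf r})-\frac{M^2e^{-Mr}}{4\pi r}\right\rangle\simeq|\psi(0)|^2\,\frac{4\alpha\mu}{M}.
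\end{equation}
This average is determined by lepton momenta of order $M$. It is therefore an approximation to a part of \eqref{IV}, valid only for $M\ll m_1$, and it cannot be added to the box. At $M=M_Z$ it exceeds the correct value about 80 times.

Equations (17), (36), (46), (55) and (61) of \cite{mms} are obtained from \eqref{NR}, either at $M=M_Z$ or under a spectral integral over $M$. Their sum, $-5.14$~Hz, has to be removed from \eqref{old}. The first of them is replaced by \eqref{dV}. The others contain one more loop and belong to the order $\alpha^2G_F$, which is treated in Sec.~V.

\section{Contribution of the $ZZ$ and $WW$ Exchange Amplitudes}

Here the lepton masses and momenta can be set to zero. We return to the fields of \eqref{lag} and write the vertex of a boson $b$ as $\gamma^\nu X_b$. We need the relations
\begin{gather}
\int\frac{d^4k}{(2\pi)^4}\frac{k^\beta k^\sigma}{k^4(k^2-M^2)^2}=-\frac{ig^{\beta\sigma}}{64\pi^2M^2},\qquad
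B_\pm=10\,\gamma^\nu\otimes\gamma_\nu\pm6\,\gamma^\nu\gamma_5\otimes\gamma_\nu\gamma_5,\nonumber\\
\gamma^\nu\gamma^\beta\gamma^\lambda\otimes\gamma_\nu\gamma_\beta\gamma_\lambda=B_+,\qquad
\gamma^\nu\gamma^\beta\gamma^\lambda\otimes\gamma_\lambda\gamma_\beta\gamma_\nu=B_-.
\end{gather}
The direct and crossed boxes then give
\begin{equation}
\delta{\cal L}=\frac{1}{64\pi^2M^2}\sum_{b,b'}
\left[B_+(X_{b'}X_b\otimes X_{b'}X_b)-B_-(X_{b'}X_b\otimes X_bX_{b'})\right].
\end{equation}
For two $Z$ bosons $X^2=g_Z^2(1+v^2-2v\gamma_5)$. For two $W$ bosons charge conservation allows only the crossed box, with the factor $g^2(1-\gamma_5)/4$ on each line. Comparison with \eqref{lag} gives
\begin{align}
\delta_{ZZ}&=-\frac{3\kappa(1+v^2)^2}{16c^2},&\Delta E^{hfs}_{ZZ}&=0.0432~\text{Hz},\label{ZZ}\\
\delta_{WW}&=\kappa,&\Delta E^{hfs}_{WW}&=-0.1751~\text{Hz}.\label{WW}
\end{align}
The $WW$ box also adds $\kappa$ to $C_V$. As a check, the parity-violating parts of the same expressions reproduce both box terms in Eq.~(10) of \cite{cm}.

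All one-loop diagrams have now been counted. The sum of \eqref{rho}, \eqref{vert}, \eqref{dV}, \eqref{dA}, \eqref{ZZ} and \eqref{WW} is
\begin{equation}\label{d1}
\delta_1=\rho-1+\kappa\left[1-\frac{3(1+v^2)^2}{16c^2}\right]
-\frac\alpha\pi\left[1+\frac32v^2\left(\tilde L+\frac56\right)+\frac{3m_1m_2\,\ell}{m_2^2-m_1^2}\right].
\end{equation}
Numerically, $\delta_1=1.072\times10^{-3}$ and $\Delta E^{hfs}_1=-0.0695$~Hz.

\section{Contribution of Two-Loop Logarithmic Corrections}

The large logarithm in \eqref{d1} is multiplied by $v^2=0.0056$. At two loops this suppression disappears, because one photon turns the axial interaction into a vector one and a second photon turns it back. We calculate the terms of relative order $\alpha^2$ that contain $L$, $\ell$ or $\ln\alpha$. In their coefficients we drop terms of order $v^2$ and $m_1/m_2$.

As for the muon anomalous moment \cite{dg}, the logarithms of $M_Z$ follow from the renormalization of four-fermion operators. By Secs.~II and III, only $C_V$ mixes into $C_A$ at one loop, and diagrams with a single exchanged photon affect only the magnetic moments. This leaves three sources of $L$:
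\begin{itemize}
\item[(a)] two photons added to the $Z$ exchange, without closed fermion loops;
\item[(b)] the other one-loop corrections to $C_V$, combined with an exchanged photon;
\item[(c)] fermion triangles that connect an axial current to two photons.
\end{itemize}

\textit{(a) Photon corrections.} In these diagrams $\alpha$ does not run. The products of currents of equal ($+$) and opposite ($-$) chirality are renormalized multiplicatively, and their weights in $C_A$ are $(1\pm v^2)/2$.

Their anomalous dimensions can be read from Eqs.~(3.2)--(3.5) of \cite{bmu}, which are written for $SU(N)$ as series in $\alpha_s/4\pi$. The terms most singular in $1/N$ are $\mp6/N$ at one loop, and $-57/(2N^2)$ and $15/(2N^2)$ at two loops. They come only from the abelian part $-1/(2N)$ of each gluon propagator. The replacement $-\alpha_s/(2N)\to\alpha$ thus gives
\begin{equation}
\gamma_+=3a-\frac{57}{8}a^2,\qquad \gamma_-=-3a+\frac{15}{8}a^2.
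\end{equation}
For a fixed coupling these values do not depend on the scheme. Each chiral amplitude depends on $M_Z$ through the factor $e^{-\gamma_\pm L/2}$. The prefactors are fixed to order $a$ by \eqref{vert} and \eqref{dV}, which hold for every $v$. So $E_W$ is multiplied by
\begin{equation}
\sum_\pm\frac{1\pm v^2}{2}\left[1-a\left(1\pm\frac54\right)+O(a^2)\right]e^{-\gamma_\pm L/2}.
\end{equation}
The first order reproduces the logarithm in \eqref{dV}. The second order is
\begin{equation}\label{da}
\delta_{(a)}=a^2\left[\frac98L^2+\left(\frac{15}{8}+\frac{21}{16}\right)L\right].
\end{equation}

\textit{(b) Corrections to the vector interaction.} A correction $\delta C_V(t)$ at spacelike momentum transfer replaces $v^2M^2/(t+M^2)$ in \eqref{IV}. According to \eqref{dV}, up to terms without logarithms,
\begin{equation}\label{kern}
\delta_{(b)}=-\frac32a\int_{t_0}^{M_Z^2}\frac{dt}{t}\,\delta C_V(t),\qquad t_0=m_2^2e^{-5/6}.
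\end{equation}
We need $\delta C_V$ for $m_2^2\ll t\ll M_Z^2$. A correction $\delta F$ to the vector form factor of one lepton contributes $4\pi\alpha\,\delta F/(Gt)$.

For the $Z$ loop at the photon vertex, put $z=1-x-y\ge0$ and $\Delta=zM_Z^2+xyt$. Then
\begin{equation}
\delta F_Z=-\frac{g_Z^2}{8\pi^2}\int dx\,dy\left[\ln\frac{\Delta}{zM_Z^2}+\frac{(1-x)(1-y)t}{\Delta}\right]
\simeq-\frac{Gt}{24\pi^2}\left(\ln\frac{M_Z^2}{t}+\frac{11}{6}\right).
\end{equation}
For the $W$ loop we split the $WW\gamma$ vertex into its convective, magnetic and longitudinal parts. In this order they give
\begin{equation}
\delta F_W=-\frac{\kappa t}{4M_W^2}\left[\int\frac{2xy\,dx\,dy}{x+y}-2\int dx\,dy+2\int_0^1x(1-x)dx\right]
=\frac{5\kappa t}{36M_W^2},
\end{equation}
since the bracket is $\frac19-1+\frac13$. Each line therefore adds $5a/9$ to $C_V$.

The $W$ and $t$ loops in the photon propagator have the standard slopes $-17/(30M_W^2)$ and $16/(45m_t^2)$ in units of $\alpha/4\pi$ \cite{denner}. They enter $C_V$ multiplied by $\alpha^2/G=4as^2M_W^2$.

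The $\gamma Z$ mixing shifts $v$ and contributes $2v\,\delta v$. By Eq.~(14) of \cite{cm}, the bosonic mixing and the $W$ vertex together shift the parity-violating coupling $v$ by $2aB$, where
\begin{equation}
B=-\left(\frac72c^2+\frac1{12}\right)\ln c^2+\frac79-\frac{s^2}{3}=1.430.
\end{equation}
The $W$ vertex is left-handed, so its share of this shift is also $5a/9$. The mixing alone gives $\delta v=a(2B-5/9)$. A fermion loop gives $\delta v=-aw_f\Pi_f/3$, where $N_f$ is the number of colors and
\begin{equation}
w_f=N_f|Q_f|(1-4|Q_f|s^2),\qquad
\Pi_f(t)=6\int_0^1dx\,x(1-x)\ln\frac{M_Z^2}{m_f^2+x(1-x)t}.
\end{equation}
Lepton loops contribute at order $v^2$, and the $t$ quark is decoupled in $s^2$. Adding the $WW$ box, with $\kappa=a/(4s^2)$, we obtain
\begin{gather}
\delta C_V(t)=a\left[h-\frac13\left(\ln\frac{M_Z^2}{t}+\frac{11}{6}\right)
-\frac{2v}{3}\sum_{q=u,d,s,c,b}w_q\Pi_q(t)\right],\\
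h=\frac1{4s^2}+\frac{10}{9}-\frac{34}{15}s^2+\frac{64s^2M_W^2}{45m_t^2}+v\left(4B-\frac{10}{9}\right)=2.084.
\end{gather}
Let $L_f=\ln[M_Z^2/\max(m_f^2,m_2^2)]$. For $t\ll m_q^2$ we have $\Pi_q=L_q$, and for $t\gg m_q^2$ we have $\Pi_q=\ln(M_Z^2/t)+5/3$. The integral \eqref{kern} is then
\begin{equation}\label{dbb}
\delta_{(b)}=a^2\left[\frac14L^2+\left(\frac43-\frac32h\right)L+vP\right],\qquad
P=\sum_qw_qL_q\left(L+\frac52-\frac{L_q}{2}\right).
\end{equation}

\textit{(c) Triangles.} A triangle of a fermion $f$ mixes its axial current into that of a lepton $i$. Adler's coefficient \cite{adler}, cut off at the larger of the two masses, is
\begin{equation}
-\tfrac34a^2N_fQ_f^2\ln\left[M_Z^2/\max(m_f^2,m_i^2)\right].
\end{equation}
The axial coupling of $f$ relative to that of a charged lepton is $-2T_f^3$. The two photons can end on either line, and the two logarithms differ only for $f=e$, by $2\ell$.

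A triangle also arises when a lepton emits and reabsorbs the $Z$ boson and the enclosed propagator emits both photons. By the Fierz identity, the equal-chirality part of this diagram is a closed lepton triangle with weight $(1+v^2)/2$. The opposite-chirality part becomes a product of scalar or pseudoscalar densities, which have no spin-dependent forward matrix element. On either line the logarithm ends at $m_2$. Altogether,
\begin{equation}\label{dc}
\delta_{(c)}=a^2\left[3\sum_fN_fQ_f^2T_f^3L_f-\frac32\ell-\frac34L\right],
\end{equation}
where the sum includes all charged fermions.

Vacuum polarization of the photons in the one-loop diagrams gives one more logarithm. The muon vertex factor is formed at momenta of order $m_2$, so it contains $\alpha(m_2)=\alpha(1+\frac23a\ell)$. This adds $-a^2\ell/3$. The logarithms produced by the same insertion in \eqref{dV} and \eqref{dA} are suppressed by $v^2$ and $m_1/m_2$. Adding \eqref{da}, \eqref{dbb} and \eqref{dc}, we find
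\begin{equation}\label{d2}
\delta_2=\left(\frac\alpha\pi\right)^2\left[\frac{11}{8}L^2+\left(\frac{181}{48}-\frac32h\right)L
+vP+3\sum_fN_fQ_f^2T_f^3L_f-\frac{11}{6}\ell\right].
\end{equation}

We take $m_c=1.3$~GeV and $m_b=4.2$~GeV. The light-hadron threshold is modeled by $m_{u,d,s}=0.3$~GeV; changing this mass by a factor of three changes $\delta_2$ by less than $3\times10^{-5}$. The bracket in \eqref{d2} is $251.4+8.7+28.8-29.6-9.8=249.5$. The scale of $\alpha$ in \eqref{d2} is fixed only at the next order. We use the intermediate value $1/132$, which gives $\delta_2=1.451\times10^{-3}$ and $\Delta E^{hfs}_2=-0.094$~Hz.

It remains to consider photons exchanged at momenta between $m_1\alpha$ and $m_2$. There the muon is a static charge $Ze$, and its spin is not renormalized. The axial current of the electron is even under charge conjugation, so the anomalous dimension of the spin--spin operator is even in $Z$. At order $\alpha^2$ it has a $Z$-independent part, which is the electron triangle counted in \eqref{dc}, and a part proportional to $(Z\alpha)^2$.

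The latter part is given by the Dirac equation \cite{hp}. Both radial functions of the ground state behave as $r^{\gamma-1}$, with $\gamma=\sqrt{1-\alpha^2}$. The spin density near the origin is therefore
\begin{equation}
|\psi(0)|^2\left[1-\alpha^2\ln(2m_1\alpha r)+O(\alpha^2)\right].
\end{equation}
The static description ends at $r\sim1/m_2$, and shorter distances are included in \eqref{da}. The binding logarithm is thus
\begin{equation}\label{db}
\delta_{bind}=\alpha^2\ln\frac{m_2}{\alpha m_1}=0.546\times10^{-3},\qquad
\Delta E^{hfs}_{bind}=-0.035~\text{Hz}.
\end{equation}

The known QCD correction to the $m_t^2$ term of \eqref{rho} is of similar size \cite{cks}. With $\rho_t=3G_Fm_t^2/(8\sqrt2\pi^2)=9.336\times10^{-3}$ and $\alpha_s(m_t)=0.108$, it is
\begin{equation}\label{qcd}
\delta_{QCD}=-\rho_t\left[2.8599\,\frac{\alpha_s}{\pi}+14.594\left(\frac{\alpha_s}{\pi}\right)^2\right],\qquad
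\Delta E^{hfs}_{QCD}=0.070~\text{Hz}.
\end{equation}

\section{Conclusion}

The weak contribution to the muonium HFS, apart from the part contained in the measured magnetic moments, is the sum of \eqref{EW}, \eqref{d1}, \eqref{d2}, \eqref{db} and \eqref{qcd}:
\begin{equation}\label{tot}
\Delta E^{hfs}_{tot}(1S)=E_W\left(1+\delta_1+\delta_2+\delta_{bind}+\delta_{QCD}\right)=-65.01(2)~\text{Hz}.
\end{equation}
The one-loop term is complete. The two-loop terms without logarithms have not been calculated, so the error in \eqref{tot} is an estimate and not a bound. In units of $10^{-4}|E_W|$ we assign:
\begin{itemize}
\item 1.6 to the nonlogarithmic QED terms, taken as $3\alpha^2$;
\item 1.7 to the two-loop electroweak terms, taken as $2\rho_t^2$;
\item 1.0 to the variation of $\alpha$ in \eqref{d2} between $1/137$ and $1/128$;
\item 0.7 to the $t$-quark mass;
\item 0.5 to hadronic effects and the dropped terms of order $v^2$ and $m_1/m_2$.
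\end{itemize}
Their sum in quadrature is 0.017~Hz.

Our result differs from that of \cite{mms} by 5.11~Hz. Almost all of the difference is due to the terms based on \eqref{NR}. In addition, the leading terms of the $ZZ$ and vector $Z\gamma$ boxes in \cite{mms} have the same analytic form as \eqref{ZZ} and \eqref{dV} but the opposite sign. Our signs are confirmed by the comparisons with \cite{cm} and \cite{cek} made above. The $WW$ box \eqref{WW} differs from that of \cite{mms} and agrees with that of \cite{asaka}. The total of \cite{asaka} is close to ours, although it has a different $ZZ$ term and contains neither \eqref{rho} nor the photon corrections. These omitted terms are individually as large as the correction found there, and they partly cancel.

Radiative corrections thus change the $Z$-exchange contribution by $-0.13(2)$~Hz. The remaining uncertainty of the weak contribution is about two hundred times smaller than the target error of the MuSEUM experiment.

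\end{document}
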